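\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem*{corollaryu}{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{setup}[subsubsection]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
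\newcommand{\sG}{\mathscr{G}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\tube}[1]{\left]#1\right[}
\newcommand{\isomto}{\overset{\cong}{\longrightarrow}}

\title{Compactly supported rigid and $\mathscr{D}$-module cohomology in families}
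\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Berthelot's relative rigid cohomology with compact support computes the functor $f_!$ of arithmetic $\sD$-module theory, for every morphism of realisable varieties and every overholonomic complex of Frobenius type. The comparison theorem of Abe and Lazda is the case of an isocrystal and a base reduced to a point. It follows that the compactly supported higher direct images of an overconvergent $F$-isocrystal are overconvergent along the strata of a partition of the base. For isocrystals without Frobenius structure we prove an unconditional topological form of the comparison, and we determine exactly when the absolute comparison map is an isomorphism.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $f\colon X\to S$ be a morphism of varieties over a perfect field $k$ of characteristic $p>0$, and let $E$ be an overconvergent isocrystal on $X$. There are two candidates for the compactly supported direct image of $E$. The older one is Berthelot's complex $\bR f_{\rig,c}E$ \cite{Ber86,LS07}, a de\thinspace Rham pushforward with supports in a tube. It is explicit, but its definition gives no hint of any finiteness. The other is $f_!\rho(E)$, where $\rho(E)$ is the arithmetic $\sD$-module attached to $E$, and $f_!$ is obtained by conjugating $f_+$ by duality. Thanks to Caro and Tsuzuki \cite{CT12}, it belongs to a formalism of six operations as soon as $E$ is of Frobenius type, meaning an iterated extension of objects that admit a Frobenius structure.

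Abe and Lazda \cite[Theorem 7.2.1]{AL22} showed that the two agree when $S=\mathrm{Spec}(k)$, $E$ is of Frobenius type, and $X$ is realisable, that is, can be immersed in a smooth and proper formal scheme. Lazda \cite{Laz23} then constructed an equivalence $\spe^!$ between overholonomic complexes and complexes of constructible isocrystals, both of Frobenius type, and deduced the comparison for cohomology without supports. He describes $f^!$, $f_+$ and $\otimes$ on the rigid side, but not duality, and hence not $f_!$. More recently, Qin \cite{Qin26} has built a six functor formalism for solid arithmetic $\sD$-modules, and used it to prove Berthelot's conjecture for smooth and proper morphisms. A precise comparison with the overholonomic theory is not attempted there.

In this article we extend the theorem of Abe and Lazda to an arbitrary base, and we find what remains of it without Frobenius.

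The first difficulty is to state a relative theorem. The complex $\bR f_{\rig,c}E$ is not $\spe^!f_!\rho(E)$, and is usually not even constructible. For the inclusion $\mathbb{A}^1\hookrightarrow\mathbb{P}^1$ and constant coefficients, its first cohomology sheaf is a non-zero skyscraper at a point of rank two. We therefore use a second realisation of $\sD$-modules. For an immersion $i\colon X\hookrightarrow\fP$ into a smooth and proper formal scheme, and $\cM\in\bD^b_\hol(X)$, put
\[ \bc_X(\cM):=\bR\iHom_{\cO_{\fP_K}}(\spe^!i_+\bD_X\cM,\cO_{\fP_K}). \]
This functor sends $\rho(E)$ to Berthelot's complex of sections of $E$ with support in $\tube{X}$. Now choose immersions $X\hookrightarrow\fQ$ and $S\hookrightarrow\fS$ into smooth and proper formal schemes, embed $X$ in $\fP=\fQ\times\fS$ by the graph of $f$, and let $\pi\colon\fP_K\to\fS_K$ be the projection.

\begin{theoremu}[\ref{theo: main}]
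Let $f\colon X\to S$ be any morphism of realisable varieties, and $\cM$ an overholonomic complex of Frobenius type on $X$. There is a natural isomorphism
\[ \bR\pi_{\dR*}\bc_X(\cM)\cong\bc_S(f_!\cM) \]
of complexes of $\sD_{\fS_K}$-modules. In particular, for an overconvergent isocrystal $E$ of Frobenius type,
\[ \bR f_{\rig,c}E\cong\bc_S(f_!\rho(E)). \]
\end{theoremu}

No smoothness or properness is required of $X$, $S$ or $f$. When $S$ is a point, $\bc_S$ is the identity, and we recover the theorem of Abe and Lazda. In general we obtain a constructibility theorem for Berthelot's functor.

\begin{corollaryu}[\ref{cor: strata}]
Let $E$ be of Frobenius type. There are a finite partition $S=\bigsqcup S_\alpha$ and overconvergent isocrystals $E_\alpha^q$ on $S_\alpha$ such that, on Berthelot's tube of $S_\alpha$, the sheaf $\bR^qf_{\rig,c}E$ with its Gauss--Manin connection is the realisation of $E^q_\alpha$. Moreover, $\rho(E^q_\alpha)$ is the restriction to $S_\alpha$ of the $q$-th constructible cohomology module of $f_!\rho(E)$.
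\end{corollaryu}

For cohomology without supports, generic overconvergence results are due to Shiho \cite{Shi08}. For generic direct images along a relative affine line, see also Kedlaya \cite{Ked06}.

The proof in \cite{AL22} uses Kedlaya's Poincar\'e duality theorem \cite{Ked06}. We need a duality theorem for sheaves on the base, and we prove one which involves no Frobenius structure. Write $\bR f_\BM E$ for the relative version of the Borel--Moore complex of \cite{AL22}.

\begin{theoremu}[\ref{theo: duality}]
Let $E$ be any overconvergent isocrystal on $X$. If $\bR f_\BM E^\vee$ is constructible, then the trace pairing induces an isomorphism
\[ \bR f_{\rig,c}E\isomto\bR\iHom_{\cO_{\fS_K}}(\bR f_\BM E^\vee,\cO_{\fS_K}). \]
\end{theoremu}

Here $\bR\iHom$ is taken in the category of abstract sheaves of modules, with no continuity condition. The proof has two steps. First, a Baire category argument shows that a constructible Borel--Moore complex automatically commutes with base change. Second, base change allows us to turn the class of the diagonal into the unit of an adjunction, from which duality follows. The idea of this second step is familiar from duality theory for $\sD$-modules and for abstract six functor formalisms, see for instance \cite{LZ22,Zav23}.

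Finally we drop every hypothesis on $E$. The functor $\spe_!$ of \cite{AL22} needs no Frobenius structure. So, for $S=\mathrm{Spec}(k)$, the formula $f_!=\bD f_+\bD$ suggests the definition
\[ \rH^q_{c,\sD}(X,E):=\rH^{-q}(f_+\spe_!E^\vee)^\vee, \]
which gives $\rH^q(f_!\rho(E))$ when $E$ is of Frobenius type.

\begin{theoremu}[\ref{theo: absolute}]
Let $X$ be realisable and $E$ any overconvergent isocrystal on $X$. Then $\rH^*_{c,\rig}(X,E)$ is finite dimensional if and only if $\rH^*_{c,\sD}(X,E)$ is. The comparison map
\[ \rH^*_{c,\rig}(X,E)\to\rH^*_{c,\sD}(X,E) \]
is an isomorphism if and only if $\rH^*(f_+\spe_!E^\vee)$ has at most countable dimension. In particular, it is an isomorphism whenever either side is finite dimensional, for example whenever $\spe_!E^\vee$ is coherent.
\end{theoremu}

The condition fails for Kummer isocrystals with suitable Liouville exponents (Example \ref{exa: Liouville}). The theorem is deduced from a topological comparison which holds for all $f$ and all $E$ (Theorem \ref{theo: top}). The method there goes back to Serre \cite{Ser55} and Ramis--Ruget \cite{RR70}, and was used for isocrystals on curves by Crew \cite{Cre98}. We do not remove the realisability hypothesis, which holds for all quasi-projective varieties. Nor do we decide whether countably infinite dimension really occurs in the last theorem.

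The article is organised as follows. In \S\ref{sec: prelim} we fix definitions and state the results that we quote. In \S\ref{sec: calc} we compute Borel--Moore complexes by means of closed covers of tubes, and prove the base change theorem. Relative duality is proved in \S\ref{sec: duality}, and its topological counterpart in \S\ref{sec: top}. The comparison theorems are deduced in \S\ref{sec: comp}.

\subsection*{Notation and conventions}

\begin{itemize}
\item $\cV$ is a complete discrete valuation ring of mixed characteristic, with uniformiser $\varpi$, fraction field $K$ and perfect residue field $k$. Whenever Frobenius is mentioned, a lift to $K$ of a power of the Frobenius of $k$ is fixed.
\item Varieties over $k$ and formal schemes over $\cV$ are separated and of finite type. Analytic varieties are adic spaces, separated and locally of finite type over $K$. All radii lie in $\sqrt{|K^\times|}$.
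\item Isocrystals are \emph{not} assumed to be of Frobenius type unless we say so. Objects of $\bD^b_\hol$ always are.
\item For a complex $\sF$ of $\sD$-modules on a smooth analytic variety, $\sF^\vee:=\bR\iHom_\cO(\sF,\cO)$. This is again a complex of $\sD$-modules, since injective $\sD$-modules are injective over $\cO$.
\item For a $K$-vector space $V$, the algebraic dual is $V^\vee$. If $V$ is locally convex, its strong continuous dual is $V'$.
\end{itemize}

\section{Preliminaries}\label{sec: prelim}

\subsection{Tubes and constructible modules}\label{sec: tubes}

Let $\fP$ be a smooth and proper formal scheme, with special fibre $P$ and generic fibre $\sP$. Write $[x]$ for the maximal generalisation of $x\in\sP$. The points $[x]$ form a compact Hausdorff quotient $[\sP]$ of $\sP$. As in \cite{AL22}, the tube of a locally closed subset $X\subset P$ is
\[ \tube{X}:=\{x\in\sP\mid\spe([x])\in X\}. \]
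It is stable under generalisation and specialisation. It is open if $X$ is closed, and closed if $X$ is open. Berthelot's rigid analytic tube corresponds to an open subset of $\sP$ contained in $\tube{X}$. If $\Sigma\subset\sP$ is locally closed and $\sF$ is a sheaf defined on a set containing $\Sigma$, we write $\sF_\Sigma$ for the extension by zero of $\sF|_\Sigma$.

We use three facts about spectral spaces, for which see \cite[Chapter 0, \S3.1]{FK18} and \cite[\S1.2]{AL20}.
\begin{enumerate}
\item Cohomology commutes with direct sums.
\item If $\Sigma$ is the intersection of a decreasing sequence of quasi-compact opens $U_n$, then $\rH^q(\Sigma,\sF)=\colim_n\rH^q(U_n,\sF)$.
\item If $g$ is quasi-compact and quasi-separated, then $(\bR g_*\sF)_s$ is the cohomology of $\sF$ on the preimage of the set of generalisations of $s$.
\end{enumerate}

\begin{definition}
A $\sD_\sP$-module is \emph{constructible} if there is a finite partition of $P$ into locally closed subsets, on the tube of each of which it is locally free of finite rank over $\cO$. A complex is constructible if it is bounded and has constructible cohomology sheaves.
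\end{definition}

Le Stum's constructible isocrystals \cite{LS16} are examples. We impose no convergence condition on the connection.

\subsection{De\thinspace Rham pushforwards}

\begin{setup}\label{setup}
From now on $\fQ$ and $\fS$ are smooth and proper formal schemes, of pure relative dimensions $d$ and $e$. We put $\fP=\fQ\times_\cV\fS$, and let $u\colon\fP\to\fS$ be the projection. The generic fibres are $\sQ$, $\sS$, $\sP$ and $\pi\colon\sP\to\sS$. When a morphism $f\colon X\to S$ of realisable varieties is given, we choose immersions $X\hookrightarrow\fQ$ and $i_S\colon S\hookrightarrow\fS$, and let $i\colon X\hookrightarrow\fP$ be the graph embedding.
\end{setup}

Equidimensionality is harmless, as connected components can be treated separately. For any analytic variety $\sT$ we also write $\pi$ for the projection $\sQ\times\sT\to\sT$, and $\Omega^\bullet$ for its de\thinspace Rham complex. For a complex $\sF$ of modules with integrable connection relative to $\sT$, set
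\[ \bR\pi_{\dR*}\sF:=\bR\pi_*(\Omega^\bullet\otimes\sF),\qquad\pi_+\sF:=\bR\pi_{\dR*}\sF[2d]. \]
If $\sF$ is a complex of $\sD_\sP$-modules, these are complexes of $\sD_\sS$-modules. Put $H:=\bR\Gamma(\sQ,\Omega^\bullet_\sQ)[2d]$. For $\sG\in\bD^b(\cO_\sT)$, give $\pi^*\sG$ its trivial relative connection. Pulling back forms from $\sQ$ defines a natural map
\[ \kappa_\sG\colon H\otimes_K\sG\to\pi_+\pi^*\sG. \]

\begin{lemma}\label{lemma: Kunneth}
\begin{enumerate}
\item If $\sG$ is a constructible complex on $\sS$, then $\kappa_\sG$ is an isomorphism.
\item If $Z\subset\fS_k$ is locally closed, then $\pi_+(\sF_{\pi^{-1}\tube{Z}})\cong(\pi_+\sF)_{\tube{Z}}$ for all $\sF\in\bD^b(\sD_\sP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \S\ref{sec: tubes}(3), the stalks at $s\in\sS$ only depend on restrictions over the set of generalisations of $s$. In (1), the cohomology sheaves of $\sG$ are free on this set. So we are reduced to $\sG=\cO$, which is flat base change for the coherent cohomology of the proper variety $\sQ$. In (2) we may assume that $Z$ is open or closed, so that there is a natural map between the two sides. It is an isomorphism at $s$ because the set of generalisations of $s$ is either contained in $\tube{Z}$ or disjoint from it.
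\end{proof}

\subsection{Rigid cohomology with compact support}\label{sec: rigc}

Let $i\colon X\hookrightarrow P$ be locally closed, with closure $Y$, and let $E$ be an overconvergent isocrystal on $X$. Its realisation is given by a vector bundle with integrable connection $\sE$ on an open neighbourhood $j\colon V\hookrightarrow\sP$ of $\tube{X}$ contained in $\tube{Y}$. We write $i_!E:=\sE_{\tube{X}}$, which is a constructible isocrystal on $\fP$. Denoting by $f$ the map induced by $u$ on $X$, put
\[ \bR f_{\rig,c}E:=\bR\pi_{\dR*}\bR j_*\bR\underline{\Gamma}_{\tube{X}}\sE,\qquad\bR f_\BM E:=\pi_+i_!E. \]
The first complex is Berthelot's relative rigid cohomology with compact support \cite[\S6.4]{LS07}, viewed on the whole of $\sS$ by direct image. When $\fS=\mathrm{Spf}(\cV)$, its cohomology is $\rH^*_{c,\rig}(X,E)$, and the second complex is the Borel--Moore complex of \cite[\S4.3]{AL22}.

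\begin{lemma}\label{lemma: supports}
There is a canonical $\sD_\sP$-linear isomorphism $(i_!E^\vee)^\vee\cong\bR j_*\bR\underline{\Gamma}_{\tube{X}}\sE$. Hence $\bR f_{\rig,c}E\cong\bR\pi_{\dR*}\big((i_!E^\vee)^\vee\big)$.
\end{lemma}

\begin{proof}
The subset $\tube{X}$ is closed in $V$, and $i_!E^\vee=j_!(\sE^\vee\otimes_\Z\Z_{\tube{X}})$. By adjunction, the dual of this is $\bR j_*\bR\iHom_\Z(\Z_{\tube{X}},\sE)$.
\end{proof}

\subsection{Serre duality}\label{sec: Serre}

Put $n=d+e=\dim\sP$. By a \emph{closed affinoid} in $\sP$ we mean the closure of an open affinoid $U$. It equals $\{x\mid[x]\in U\}$, so finite intersections of closed affinoids are closed affinoids.

By L\"utkebohmert and Temkin (\cite[\S5]{Lut90}, \cite[Theorem 5.1]{Tem00}), every open affinoid $U$ of the proper variety $\sP$ is a relatively compact Weierstrass domain in a larger open affinoid. Enlarging the radii which define $U$, we see that $Z=\overline{U}$ is the intersection of a cofinal sequence of affinoid neighbourhoods
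\[ Z^{(1)}\Supset Z^{(2)}\Supset\cdots. \]
So if $\sE$ is a vector bundle near $Z$, then $\rH^q(Z,\sE)=0$ for $q>0$. Moreover $\Gamma(Z,\sE)=\colim_m\Gamma(Z^{(m)},\sE)$ is of \emph{compact type}, that is, a countable colimit of Banach spaces along injective compact maps. (For injectivity, discard the components of $Z^{(m)}$ which do not meet $U$.)

\begin{theorem}[{\cite{vdP92,Bey97}, \cite[Theorem 4.4]{GK00}}]\label{theo: Serre}
There is a trace map $\Tr\colon\rH^n(\sP,\omega_\sP)\to K$ with the following properties.
\begin{enumerate}
\item For coherent $\sE$, it induces perfect pairings between $\rH^q(\sP,\sE)$ and $\Ext^{n-q}_\cO(\sE,\omega_\sP)$.
\item If $Z$ is a closed affinoid and $\sE$ is a vector bundle near $Z$, then the group
\[ \Ext^s_\cO(\sE_Z,\omega_\sP)=\rH^s_Z(\sE^\vee\otimes\omega_\sP) \]
vanishes for $s\neq n$. For $s=n$, the trace identifies it with $\Gamma(Z,\sE)'$.
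\end{enumerate}
\end{theorem}

The trace vanishes on the image of $\rH^n(\sP,\Omega_\sP^{n-1})$, see \cite[\S5]{AL20}. Applying this to $\sQ$, we get a map $\Tr\colon H\to K$. Whenever $\kappa_\sG$ is invertible, we put
\[ \tau_\sG:=(\Tr\otimes1)\circ\kappa_\sG^{-1}\colon\pi_+\pi^*\sG\to\sG. \]

\subsection{Arithmetic \texorpdfstring{$\sD$}{D}-modules}\label{sec: Dmod}

Let $\bD^b_\hol(\fP)$ be the category of overholonomic complexes of $\sD^\dagger_{\fP\mathbb{Q}}$-modules of Frobenius type. The objects supported on $X$ form a subcategory $\bD^b_\hol(X)$, with inclusion $i_+$ and duality $\bD_X$. In Setup \ref{setup} one has
\[ i_{S+}f_+=u_+i_+,\qquad f_!=\bD_Sf_+\bD_X, \]
see \cite[\S1]{AC18}. Duality exchanges the constructible t-structure, whose cohomology functors we write ${}^c\cH^q$, with the dual constructible one, and $i_+$ is t-exact for the latter \cite[\S6.1]{AL22}. We denote by $\rho$ the functor of Caro and Abe \cite[\S3]{Abe19} from overconvergent isocrystals of Frobenius type to the constructible heart.

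Let $\bD^b_{\mathrm{cons},F}(\fP)\subset\bD^b(\sD_\sP)$ consist of the complexes whose cohomology sheaves are constructible isocrystals of Frobenius type.

\begin{theorem}[Lazda \cite{Laz23}]\label{theo: Lazda}
There is an equivalence $\spe^!\colon\bD^b_\hol(\fP)\to\bD^b_{\mathrm{cons},F}(\fP)$ such that:
\begin{enumerate}
\item $\spe^!$ is t-exact for the dual constructible t-structure and the standard t-structure;
\item extraordinary pullback corresponds to ordinary pullback; in particular $\bR\underline{\Gamma}^\dagger_Z$ corresponds to $\sF\mapsto\sF_{\tube{Z}}$;
\item $\spe^!u_+\cong\pi_+\spe^!$; in particular $\pi_+$ maps $\bD^b_{\mathrm{cons},F}(\fP)$ to $\bD^b_{\mathrm{cons},F}(\fS)$;
\item $\spe^!i_+\bD_X\rho(E)\cong i_!E^\vee$ for every overconvergent isocrystal $E$ of Frobenius type on $X$.
\end{enumerate}
\end{theorem}

This theorem is used only in \S\ref{sec: main} and \S\ref{sec: cons}. Without Frobenius we use instead the functor
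\[ \spe_!=\bR\spe_*[\dim\sP] \]
of \cite[\S\S2--3]{AL22}. It takes any constructible isocrystal on $\fP$ to a complex of $\sD^\dagger_{\fP\mathbb{Q}}$-modules. We abbreviate $\spe_!i_!E$ to $\spe_!E$. By the Spencer resolution, $u_+$ of an arbitrary complex of $\sD^\dagger$-modules is its relative de\thinspace Rham cohomology shifted by $d$ \cite[\S5.1]{AL22}. Hence
\begin{equation}\label{eqn: sp}
u_+\spe_!E\cong\bR\spe_*\bR f_\BM E\,[e]
\end{equation}
as complexes of $\sD_{\fS\mathbb{Q}}$-modules.

\section{Calculating \texorpdfstring{$\bR f_\BM$}{Rf BM}}\label{sec: calc}

In this section $X\subset P$ is locally closed, $\sE$ is a vector bundle with integrable connection on an open neighbourhood of $\tube{X}$, and $\sF=\sE_{\tube{X}}$. We represent $\pi_+\sF$ by a countable colimit of complexes of Banach spaces, and deduce a base change theorem.

\subsection{Closed covers of tubes}\label{sec: Cech}

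\begin{lemma}\label{lemma: cover}
There are a finite set $\Lambda$ and closed affinoids $Z_{\lambda,l}$, for $\lambda\in\Lambda$ and $l\geq0$, such that:
\begin{enumerate}
\item their union is $\tube{X}$;
\item $Z_{\lambda,l}\cap Z_{\lambda',l'}=\emptyset$ if $|l-l'|\geq2$;
\item every quasi-compact subset of $\tube{X}$ meets only finitely many of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the closure of $X$. On an open affine $\fU\subset\fP$, choose generators $h_j$ of the ideal of $Y$, which contains $\varpi$. Put $r(x)=\max_j|h_j(x)|$ for maximal points $x\in\fU_K$. This is independent of the generators. It defines a function $r\colon[\sP]\to[|\varpi|,1]$, which is continuous because it is so on each member of a finite closed cover.

Now cover $X$ by finitely many open affines $\fU_a\subset\fP$ in which $X$ is closed, with generators $h_{a,j}$ as above. Choose radii $|\varpi|=\eta_0<\eta_1<\cdots$ tending to $1$. For $\lambda=(a,j)$, let $Z_{\lambda,l}$ be the closure of the rational subset
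\[ \{x\in\fU_{a,K}\;:\;|h_{a,j'}(x)|\leq|h_{a,j}(x)|\text{ for all }j',\quad\eta_l\leq|h_{a,j}(x)|\leq\eta_{l+1}\}. \]
Then (1) can be checked on maximal points, where it is clear. We have $\eta_l\leq r\leq\eta_{l+1}$ on $Z_{\lambda,l}$, which gives (2). It also gives (3), since $r$ attains a maximum less than $1$ on each non-empty quasi-compact subset of $\tube{X}$.
\end{proof}

Call $l$ the \emph{level} of the index $(\lambda,l)$, and fix a total order on the indices. For a non-empty finite set $I$ of indices, let $Z_I$ be the corresponding intersection. Put
\[ \sC^m:=\bigoplus_{|I|=m+1}\sE_{Z_I}. \]
By (2), the \v{C}ech differential makes $\sC^\bullet$ a bounded complex of $\sD_\sP$-modules. A section of $\sF$ on a quasi-compact open has quasi-compact support inside $\tube{X}$. So by (3), restriction defines a map $\sF\to\sC^0$. The resulting map
\[ \sF\to\sC^\bullet \]
is a resolution. Indeed, all stalks outside $\tube{X}$ vanish, and at $x\in\tube{X}$ we find the augmented cochain complex of a non-empty finite simplex, with coefficients in $\sF_x$.

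\subsection{Complexes of Banach spaces}

For each index $\iota$ choose neighbourhoods $Z_\iota^{(m)}$ of $Z_\iota$ as in \S\ref{sec: Serre}, on which $\sE$ is defined. Put $Z_I^{(m)}=\bigcap_{\iota\in I}Z_\iota^{(m)}$. Let $\mathcal{I}_m$ be the set of those $I$ which contain an index of level at most $m$ and satisfy $Z_I\neq\emptyset$. It is finite by Lemma \ref{lemma: cover}(2).

For an affinoid $V$ over $\sS$, the fibre product $Z_I^{(m)}\times_\sS V$ is an open affinoid of $\sQ\times V$. Define
\[ C_m(V):=\mathrm{Tot}\Big(\bigoplus_{I\in\mathcal{I}_m}\Gamma\big(Z_I^{(m)}\times_\sS V,\Omega^\bullet\otimes\sE\big)\Big)[2d], \]
using the de\thinspace Rham and \v{C}ech differentials, where components with $Z_I=\emptyset$ are omitted. This is a bounded complex of Banach $\cO(V)$-modules, and its terms are flat over $\cO(V)$. There are evident continuous maps $C_m(V)\to C_{m+1}(V)$.

Let $v\colon\sT\to\sS$ be a morphism of analytic varieties. We also write $v$ for $\sQ\times\sT\to\sP$.

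\begin{lemma}\label{lemma: Banach}
Let $V_1\supset V_2\supset\cdots$ be open affinoids of $\sT$, with intersection $V_\infty$. Then
\[ \bR\Gamma(V_\infty,\pi_+v^*\sF)\cong\colim_mC_m(V_m), \]
compatibly with pullback.
\end{lemma}

\begin{proof}
By \S\ref{sec: tubes}(2), the left hand side is $\bR\Gamma(\sQ\times V_\infty,\Omega^\bullet\otimes v^*\sF)[2d]$. We resolve $v^*\sF$ by $v^*\sC^\bullet$. The preimage of $Z_I$ in $\sQ\times V_\infty$ is closed, and is the intersection of the affinoids $Z_I^{(m)}\times_\sS V_m$. The claim now follows from \S\ref{sec: tubes}(1), (2) and the acyclicity of coherent sheaves on affinoids.
\end{proof}

The next lemma is a variant of Grothendieck's factorisation theorem.

\begin{lemma}\label{lemma: Baire}
Let $L_1\to L_2\to\cdots$ be continuous maps of complexes of $K$-Banach spaces. If $\colim_mL_m$ is exact, then so is $\colim_m\big(L_m\widehat\otimes_KK\langle x_1,\dots,x_N\rangle\big)$.
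\end{lemma}

\begin{proof}
Fix $m$ and $q$, and let $B$ be the Banach space of cocycles in $L^q_m$. For $m'\geq m$ consider the Banach space
\[ B_{m'}=\{(z,y)\in B\times L^{q-1}_{m'}\mid z\text{ maps to }dy\}. \]
By hypothesis $B$ is the union of the images of the $B_{m'}$. By Baire's theorem one of these images is not meagre. By the open mapping theorem, the corresponding map $B_{m'}\to B$ is surjective and open. Hence every null sequence in $B$ lifts to a null sequence in $B_{m'}$. A cocycle of degree $q$ in $L_m\widehat\otimes K\langle x_1,\dots,x_N\rangle$ is a power series whose coefficients form a null sequence in $B$. It therefore becomes a coboundary at stage $m'$.
\end{proof}

\subsection{Constructibility implies base change}

\begin{theorem}\label{theo: bc}
Suppose that $\sG=\pi_+\sF$ is constructible. Then for every morphism $v\colon\sT\to\sS$ of analytic varieties, the base change map
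\[ \bL v^*\pi_+\sF\to\pi_+v^*\sF \]
is an isomorphism.
\end{theorem}

\begin{proof}
We check this on the stalk at a point $t\in\sT$. Let $s=v(t)$, and let $S'$ be the stratum for $\sG$ whose tube contains $s$. Write $S'=\overline{S'}\cap U$ with $U$ open. Choose an open affine $\fU\subset\fS$ with $s\in\fU_K$, and $g\in\cO(\fU)$ with $\spe([s])\in D(g)\subset U$. Then choose an open affinoid
\[ s\in W\subset\fU_K\cap\tube{\overline{S'}} \]
such that each $\cH^q(\sG)$ is free on $W\cap\tube{S'}$, say of rank $r_q$. Take radii $\lambda_m<1$ increasing to $1$, and put
\[ W_m=\{x\in W:|g(x)|\geq\lambda_m\},\qquad W_\infty=\bigcap_mW_m. \]
Then $s\in W_\infty\subset\tube{S'}$.

The structure sheaf has no higher cohomology on $W_\infty$. Hence $\rH^q(W_\infty,\sG)=\Gamma(W_\infty,\cH^q(\sG))$ is free of rank $r_q$ over $\colim_m\cO(W_m)$. A choice of bases gives an isomorphism
\[ \bigoplus_q\cO_{W_\infty}^{r_q}[-q]\isomto\sG|_{W_\infty} \]
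in the derived category. By Lemma \ref{lemma: Banach}, the basis elements are represented by cocycles in $C_{m_0}(W_{m_0})$ for some $m_0$. For an affinoid $V$ over $W$ and $m\geq m_0$, put $V_m=V\times_WW_m$. Pulling back these cocycles, define
\[ L_m(V):=\mathrm{Cone}\Big(\bigoplus_q\cO(V_m)^{r_q}[-q]\to C_m(V_m)\Big),\qquad L(V):=\colim_mL_m(V). \]

We claim that $L(V)$ is exact for every $V$. It is exact for $V=W$ by construction. If $\mathbb{D}^N$ is the closed unit polydisc, then $L_m(W\times\mathbb{D}^N)=L_m(W)\widehat\otimes K\langle x_1,\dots,x_N\rangle$. So $L(W\times\mathbb{D}^N)$ is exact by Lemma \ref{lemma: Baire}. In general, choose a closed immersion $V\hookrightarrow W\times\mathbb{D}^N$ over $W$, and put $R=\cO(W\times\mathbb{D}^N)$. As $\cO(V)$ is a quotient of $R$, no completion is needed in the equality
\[ L(V)=L(W\times\mathbb{D}^N)\otimes_R\cO(V). \]
The complex $L(W\times\mathbb{D}^N)$ is bounded and exact, and its terms are flat over $R$. The claim follows.

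Finally, let $V$ run through the open affinoid neighbourhoods of $t$ in $v^{-1}(W)$. By Lemma \ref{lemma: Banach}, the colimit of the complexes $L(V)$ computes the stalk at $t$ of the cone of the base change map. This stalk is therefore zero.
\end{proof}

\section{The diagonal and relative duality}\label{sec: duality}

\subsection{The duality morphism}\label{sec: delta}

Let $\sF\in\bD^b(\sD_\sP)$. Cup product, evaluation and trace give a $\sD_\sS$-linear pairing
\[ \bR\pi_{\dR*}(\sF^\vee)\otimes^\bL_{\cO_\sS}\pi_+\sF\to\pi_+\cO_\sP\overset{\tau_\cO}{\longrightarrow}\cO_\sS. \]
By adjunction we obtain a morphism of triangulated functors
\[ \delta_\sF\colon\bR\pi_{\dR*}(\sF^\vee)\to(\pi_+\sF)^\vee. \]

Let $W\subset\sS$ be open. Write $\sD$ for the ring of differential operators on $\sQ\times W$ \emph{relative to} $W$. The Spencer resolution and the tensor-hom adjunction give
\[ \rH^q(W,\bR\pi_{\dR*}(\sF^\vee))=\Hom_\sD(\cO,\sF^\vee[q])=\Hom_\sD(\sF,\cO[q]). \]
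Here and below, $\Hom$ is taken in the derived category, and restriction to $W$ is omitted from the notation. Cup product with a de\thinspace Rham class is induced by the corresponding morphism $\cO\to\sF^\vee[q]$. So, up to sign, $\rH^q(W,\delta_\sF)$ is the map
\[ \Phi\colon\Hom_\sD(\sF,\cO[q])\to\Hom_{\cO_W}(\pi_+\sF,\cO_W[q]),\qquad\varphi\mapsto\tau_\cO[q]\circ\pi_+\varphi. \]
Thus $\delta_\sF$ is an isomorphism if $\Phi$ is bijective for all $W$ and $q$.

\subsection{The class of the diagonal}

We keep $W$ fixed, and all connections are relative to $W$. Let
\[ p_1,p_2\colon\sQ\times\sQ\times W\to\sQ\times W \]
be the projections. Write $p_{1+}$ and $p_{2+}$ for their de\thinspace Rham pushforwards shifted by $2d$, which take values in complexes of $\sD$-modules.

Let $\Delta$ be the diagonal, with ideal $\mathscr{I}$, and let $\underline{\Gamma}_{[\Delta]}=\colim_m\iHom_\cO(\cO/\mathscr{I}^m,-)$. This is a subfunctor of the identity on modules with connection. As $\Delta$ is a regular immersion of codimension $d$, we have $\bR\underline{\Gamma}_{[\Delta]}\cO=\sB[-d]$ for a module with connection $\sB$ supported on $\Delta$. Take local coordinates $x$ and $y$ on the two copies of $\sQ$, and put $\xi=y-x$. Then $\sB$ is free over the structure sheaf of either factor, on the monomials $\xi_1^{-a_1-1}\cdots\xi_d^{-a_d-1}$ with $a_j\geq0$.

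For $\sF\in\bD^b(\sD)$ put
\[ N(\sF):=\sB[-d]\otimes_\cO p_2^*\sF. \]
The map $\bR\underline{\Gamma}_{[\Delta]}\cO\to\cO$ induces a natural map $b_\sF\colon N(\sF)\to p_2^*\sF$.

\begin{lemma}\label{lemma: diagonal}
\begin{enumerate}
\item There is an isomorphism $\theta_\sF\colon\sF\to p_{1+}N(\sF)$, natural in $\sF\in\bD^b(\sD)$.
\item The projection map $p_{2+}N(\cO)\otimes^\bL_\cO\sF\to p_{2+}N(\sF)$ is an isomorphism.
\item For $j=1,2$, the composite
\[ t_j\colon p_{j+}N(\cO)\xrightarrow{p_{j+}b_\cO}p_{j+}\cO\cong H\otimes_K\cO\xrightarrow{\Tr\otimes1}\cO \]
is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Both projections are isomorphisms on $\Delta$, so sheaves supported on $\Delta$ have no higher direct images. Thus (2) already holds for the de\thinspace Rham complexes themselves.

For (1), use the usual description of differential operators by kernels. The residue along $\xi=0$ identifies $\sB\otimes p_2^*\Omega^d$ with $\Delta_*\sD$ as a bimodule, sending $a!\,\xi^{-a-1}dy$ to $\partial^a$. For a $\sD$-module $\sF$, the de\thinspace Rham complex of $\sB\otimes p_2^*\sF$ in the variables $y$, shifted by $d$, computes
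\[ (\sB\otimes p_2^*\Omega^d)\otimes^\bL_\sD\sF=\sF. \]
Its augmentation to $\sF$ is therefore a functorial quasi-isomorphism, and so extends to complexes. The shifts by $-d$ and $2d$ in the definitions give (1).

For (3), by symmetry we may take $j=1$. By (1), $t_1$ is a map between two copies of $\cO$, so it is enough to show that it is non-zero at each rigid point $z$ of $\sQ\times W$. Let $L$ be the residue field of $z$. The Koszul resolution of $L$ shows that $p_{1+}$ commutes with derived restriction to $z$. The fibre of $p_1$ is $\sQ_L$, and it meets $\Delta$ in an $L$-rational point $x$. The generator $dy/\xi_1\cdots\xi_d$ restricts to the image of a generator of $\Ext^d(\cO_x,\omega_{\sQ_L})$, where $\cO_x$ is the skyscraper sheaf $L$ at $x$. So, up to sign, the fibre of $t_1$ is
\[ \Ext^d(\cO_x,\omega_{\sQ_L})\to\rH^d(\sQ_L,\omega_{\sQ_L})\xrightarrow{\Tr\otimes1}L. \]
This is non-zero by Serre duality on $\sQ_L$.
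\end{proof}

\subsection{The duality theorem}

For $\sF\in\bD^b(\sD)$, base change along $\pi$ itself is a natural map
\[ \beta_\sF\colon\pi^*\pi_+\sF\to p_{1+}p_2^*\sF. \]
It is obtained from the topological base change map by extending scalars in the first variable, so it is $\sD$-linear for the trivial connection on the source.

\begin{proposition}\label{prop: criterion}
Let $\sF$ be a constructible complex on $\sP$. Suppose that $\sG=\pi_+\sF$ is constructible and that $\beta_\sF$ is an isomorphism. Then $\delta_\sF$ is an isomorphism.
\end{proposition}

\begin{proof}
We fix $W$ and $q$, and show that $\Phi$ is bijective. Put
\[ \eta_\sF:=\beta_\sF^{-1}\circ p_{1+}b_\sF\circ\theta_\sF\colon\sF\to\pi^*\pi_+\sF. \]
This is natural on the full triangulated subcategory of $\bD^b(\sD)$ on which $\beta$ is invertible. That subcategory contains $\cO$, since $\beta_\cO$ is the identity of $H\otimes\cO$. Define a map in the direction opposite to $\Phi$ by
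\[ \Psi(\psi):=\pi^*\psi\circ\eta_\sF. \]

\emph{Injectivity.} By naturality of $\eta$,
\[ \Psi\Phi(\varphi)=\pi^*\tau_\cO[q]\circ\pi^*\pi_+\varphi\circ\eta_\sF=(\pi^*\tau_\cO\circ\eta_\cO)[q]\circ\varphi. \]
Now $\pi^*\tau_\cO\circ\eta_\cO=t_1\circ\theta_\cO$ is an automorphism by Lemma \ref{lemma: diagonal}. Hence $\Phi$ is injective.

\emph{Surjectivity.} By Lemma \ref{lemma: Kunneth}, $\kappa_\sG$ is invertible, so $\tau_\sG$ is defined. By naturality of $\tau$,
\[ \Phi\Psi(\psi)=\tau_\cO[q]\circ\pi_+\pi^*\psi\circ\pi_+\eta_\sF=\psi\circ(\tau_\sG\circ\pi_+\eta_\sF). \]
It remains to show that $\tau_\sG\circ\pi_+\eta_\sF$ is an automorphism of $\sG$. We do this by exchanging the order of integration.

Lemma \ref{lemma: Kunneth}, with $\fP$ in place of $\fS$, shows that
\[ \kappa_\sF\colon H\otimes_K\sF\to p_{2+}p_2^*\sF \]
is invertible. Identify both $\pi_+p_{1+}$ and $\pi_+p_{2+}$ with the de\thinspace Rham pushforward along $\sQ\times\sQ\times W\to W$, shifted by $4d$. Then
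\[ \pi_+\beta_\sF\circ\kappa_\sG=\pi_+\kappa_\sF \]
as maps out of $H\otimes_K\sG=\pi_+(H\otimes_K\sF)$, because both are the external product $a\otimes a'\mapsto p_1^*a\wedge p_2^*a'$. Consequently
\begin{align*}
\tau_\sG\circ\pi_+\eta_\sF&=(\Tr\otimes1)\circ(\pi_+\beta_\sF\circ\kappa_\sG)^{-1}\circ\pi_+p_{1+}b_\sF\circ\pi_+\theta_\sF\\
&=\pi_+\big((\Tr\otimes1)\circ\kappa_\sF^{-1}\circ p_{2+}b_\sF\big)\circ\pi_+\theta_\sF.
\end{align*}
By naturality of the projection map, the isomorphism of Lemma \ref{lemma: diagonal}(2) identifies the map in the large brackets with $t_2\otimes\mathrm{id}_\sF$. This is an isomorphism by Lemma \ref{lemma: diagonal}(3).
\end{proof}

\begin{theorem}\label{theo: duality}
Let $i\colon X\hookrightarrow P$ be locally closed, and $E$ any overconvergent isocrystal on $X$. If $\bR f_\BM E^\vee$ is constructible, then $\delta_{i_!E^\vee}$ is an isomorphism
\[ \bR f_{\rig,c}E\isomto(\bR f_\BM E^\vee)^\vee \]
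of complexes of $\sD_\sS$-modules.
\end{theorem}

\begin{proof}
Put $\sF=i_!E^\vee$. Theorem \ref{theo: bc} with $v=\pi$ shows that $\beta_\sF$ is an isomorphism. Now apply Proposition \ref{prop: criterion} and Lemma \ref{lemma: supports}.
\end{proof}

The hypothesis cannot be omitted, even over a point: see Example \ref{exa: Liouville}.

\section{Topological duality}\label{sec: top}

If continuous duals are used, then no hypothesis on $E$ is needed.

\subsection{An unconditional comparison}

Take $f\colon X\to S$ as in Setup \ref{setup}, and any overconvergent isocrystal $E$ on $X$. Let $\sC^\bullet$ be the resolution of $\sF=i_!E^\vee$ from \S\ref{sec: Cech}, and put
\[ C:=\Gamma\big(\sP,\mathrm{Tot}(\Omega^\bullet\otimes\sC^\bullet)\big)[2d+e]. \]
Each term of $C$ is a countable direct sum of spaces of sections of vector bundles on closed affinoids. So $C$ is a bounded complex of spaces of compact type, with continuous differentials. Evaluation, cup product and the trace of $\sP$ define a pairing
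\begin{equation}\label{eqn: pairing}
\bR\Gamma(\sS,\omega_\sS\otimes\bR f_{\rig,c}E)\otimes_KC\to\bR\Gamma(\sP,\pi^*\omega_\sS\otimes\Omega^\bullet)[2d+e]\to K.
\end{equation}
When $\fS=\mathrm{Spf}(\cV)$, it is the pairing of \S\ref{sec: delta}.

\begin{theorem}\label{theo: top}
The complex $C$ computes $\bR\Gamma(\fS,u_+\spe_!E^\vee)$. The map to $C^\vee$ induced by (\ref{eqn: pairing}) is the composite of an isomorphism
\[ \bR\Gamma(\sS,\omega_\sS\otimes\bR f_{\rig,c}E)\isomto C' \]
in $\bD(K)$ and the inclusion $C'\subset C^\vee$ of the termwise continuous dual.
\end{theorem}

\begin{proof}
The sheaves $\Omega^a\otimes\sC^m$ are acyclic by \S\ref{sec: Serre}. So the first claim follows from (\ref{eqn: sp}).

Let $\cO_\sP\to\sJ^\bullet$ be a resolution by injective $\sD_\sP$-modules. Then $\iHom_\cO(\sC^\bullet,\sJ^\bullet)$ represents $\sF^\vee$. By Lemma \ref{lemma: supports}, $\bR\Gamma(\sS,\omega_\sS\otimes\bR f_{\rig,c}E)$ is the total complex of the triple complex
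\[ M^{m,a,s}=\Hom_\cO(\sC^m,\pi^*\omega_\sS\otimes\Omega^a\otimes\sJ^s), \]
in which $m$ and $a$ take finitely many values. We have $\pi^*\omega_\sS\otimes\Omega^a\cong(\Omega^{d-a})^\vee\otimes\omega_\sP$. So, by Theorem \ref{theo: Serre}(2), the column $M^{m,a,\bullet}$ has cohomology only in degree $n=d+e$, where it is
\begin{equation}\label{eqn: column}
\prod_{|I|=m+1}\Gamma(Z_I,\Omega^{d-a}\otimes\sF)'=\Gamma(\sP,\Omega^{d-a}\otimes\sC^m)'.
\end{equation}
We may therefore replace $\sJ^\bullet$ by its truncation $\tau^{\leq n}\sJ^\bullet$. After doing so, the total complex maps quasi-isomorphically onto the complex $\overline{M}$ formed by the groups (\ref{eqn: column}).

The term of highest degree in $\Gamma(\sP,\pi^*\omega_\sS\otimes\Omega^\bullet\otimes\sJ^\bullet)$ is now $\Gamma(\sP,\omega_\sP\otimes\sJ^n)$. The trace is represented by the chain map
\[ \Gamma(\sP,\omega_\sP\otimes\sJ^n)\to\rH^n(\sP,\omega_\sP)\to K. \]
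Hence (\ref{eqn: pairing}) is represented by a chain map $\mathrm{Tot}(M)\to C^\vee$ which factors through $\overline{M}$. On each group (\ref{eqn: column}) it is, up to sign, the inclusion of the continuous dual in the algebraic dual. It therefore identifies $\overline{M}$ with the subcomplex $C'$.
\end{proof}

\subsection{Complexes of spaces of compact type}

We recall some facts from \cite[\S1]{ST02} and \cite[\S\S8, 9, 16]{Sch02}. A space of compact type is reflexive, its strong dual is a Fr\'echet space, and its closed subspaces are of compact type. A continuous surjection between two spaces of compact type, or between two Fr\'echet spaces, is open. The Hahn--Banach theorem holds because $K$ is discretely valued.

\begin{lemma}\label{lemma: FA}
Let $C$ be a bounded complex of spaces of compact type. Give cohomology groups their subquotient topologies, and let $c^q\colon\rH^{-q}(C')\to\rH^q(C)^\vee$ be the natural map.
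\begin{enumerate}
\item The image of $c^q$ is the space of continuous functionals, and its kernel is the closure of zero.
\item All the $c^q$ are bijective if and only if $\rH^*(C)$ has at most countable dimension.
\item $\rH^*(C)$ is finite dimensional if and only if $\rH^*(C')$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B^q\subset Z^q\subset C^q$ for the coboundaries and cocycles.

(1) A continuous functional on $Z^q/B^q$ extends to $C^q$ by Hahn--Banach, and the extension is a cocycle of $C'$. This describes the image. The kernel is the annihilator of $Z^q$ modulo the coboundaries of $C'$. By reflexivity and Hahn--Banach, this annihilator is the closure of the coboundaries.

(2) Suppose that the dimension is at most countable. Choose an algebraic complement $D$ to $B^q$ in $Z^q$, and give it the finest locally convex topology, so that it is of compact type. Then the continuous surjection $C^{q-1}\oplus D\to Z^q$ is open. It follows that every functional on $Z^q/B^q$ is continuous, so $c^q$ is surjective. It also follows that $C^{q-1}\to B^q$ is open for the subspace topology on $B^q$. Thus a continuous functional on $C^{q-1}$ vanishing on $Z^{q-1}$ comes from a continuous functional on $B^q$, which extends to $C^q$. So $c^{q-1}$ is injective.

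Conversely, suppose that $c^q$ is surjective, so that every functional on $\rH^q(C)$ is continuous. Write $Z^q$ as a countable union of continuous images of Banach spaces $V_m$, and let $N_m$ be the kernel of $V_m\to\rH^q(C)$. It is closed, being an intersection of kernels of continuous functionals. Every functional on the Banach space $V_m/N_m$ extends to $\rH^q(C)$, and is therefore continuous. This forces $V_m/N_m$ to be finite dimensional. Hence $\rH^q(C)$ has at most countable dimension.

(3) One direction follows from (2). If $\rH^*(C')$ is finite dimensional, the first paragraph of the proof of (2) applies to the Fr\'echet complex $C'$, with $D$ finite dimensional. It shows that the cohomology of $C''=C$ is dual to $\rH^*(C')$.
\end{proof}

\section{The comparison theorems}\label{sec: comp}

\subsection{Direct images with compact support}\label{sec: main}

\begin{definition}
Let $i\colon X\hookrightarrow\fP$ be an immersion into a smooth and proper formal scheme. The \emph{realisation with supports} of $\cM\in\bD^b_\hol(X)$ is
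\[ \bc_X(\cM):=(\spe^!i_+\bD_X\cM)^\vee\in\bD^+(\sD_{\fP_K}). \]
\end{definition}

By Theorem \ref{theo: Lazda}(4) and Lemma \ref{lemma: supports}, in the notation of \S\ref{sec: rigc} we have
\begin{equation}\label{eqn: c}
\bc_X(\rho(E))\cong\bR j_*\bR\underline{\Gamma}_{\tube{X}}\sE.
\end{equation}

\begin{remark}
The functor $\bc_X$ is conservative. Indeed, if $\cM\neq0$, then some cohomology sheaf of $\spe^!i_+\bD_X\cM$ is non-zero on the tube of some closed point. This tube is open and all the cohomology sheaves are locally free on it, so the dual complex is non-zero there.
\end{remark}

\begin{theorem}\label{theo: main}
Let $f\colon X\to S$ be a morphism of realisable varieties, embedded as in Setup \ref{setup}. For $\cM\in\bD^b_\hol(X)$ there is an isomorphism
\[ \bR\pi_{\dR*}\bc_X(\cM)\cong\bc_S(f_!\cM) \]
of complexes of $\sD_\sS$-modules, natural in $\cM$. In particular, if $E$ is an overconvergent isocrystal of Frobenius type on $X$, then
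\[ \bR f_{\rig,c}E\cong\bc_S(f_!\rho(E)). \]
\end{theorem}

\begin{proof}
We first show that $\delta_\sF$ is an isomorphism for every $\sF\in\bD^b_{\mathrm{cons},F}(\fP)$. As $\delta$ is a morphism of triangulated functors, we may assume that $\sF$ is a single constructible isocrystal of Frobenius type. Choose a stratification of $P$ on whose tubes $\sF$ is locally free. Then $\sF$ has a finite filtration whose graded pieces are the sheaves $\sF_{\tube{X'}}$, for the strata $X'$. Each of these is the extension by zero of an overconvergent isocrystal of Frobenius type on $X'$. Its image under $\pi_+$ is constructible by Theorem \ref{theo: Lazda}(3), so Theorem \ref{theo: duality} applies to it.

Now take $\sF=\spe^!i_+\bD_X\cM$. By Theorem \ref{theo: Lazda}(3) and biduality,
\[ \pi_+\sF\cong\spe^!u_+i_+\bD_X\cM=\spe^!i_{S+}f_+\bD_X\cM\cong\spe^!i_{S+}\bD_Sf_!\cM. \]
So $\delta_\sF$ is the required isomorphism. The last statement follows from (\ref{eqn: c}).
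\end{proof}

\subsection{Constructibility and overconvergence}\label{sec: cons}

\begin{corollary}\label{cor: strata}
Let $f\colon X\to S$ be a morphism of realisable varieties, and $E$ an overconvergent isocrystal of Frobenius type on $X$. There are a finite partition of $S$ into locally closed subvarieties $S_\alpha$, and overconvergent isocrystals $E^q_\alpha$ of Frobenius type on $S_\alpha$, such that
\[ \rho(E^q_\alpha)\cong{}^c\cH^q(f_!\rho(E))|_{S_\alpha}. \]
For any such partition, the following hold.
\begin{enumerate}
\item Let $f_\alpha$ be the base change of $f$ to $S_\alpha$. Then $\bR f_{\alpha,\rig,c}E$ is an iterated extension of the complexes $\bc_{S_\alpha}(\rho(E^q_\alpha))[-q]$, which are described by (\ref{eqn: c}).
\item On every open subset of $\sS$ contained in $\tube{S_\alpha}$, and in particular on Berthelot's tube, the module with connection $\bR^qf_{\rig,c}E$ is isomorphic to the realisation of $E^q_\alpha$.
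\end{enumerate}
\end{corollary}

\begin{proof}
Put $\sG=\bR f_\BM E^\vee\cong\spe^!i_{S+}\bD_Sf_!\rho(E)$. Let $S'\subset S$ be locally closed, with immersion $i'\colon S'\hookrightarrow\fS$. Theorem \ref{theo: Lazda}(1) and (2) give
\[ \cH^{-q}(\sG)_{\tube{S'}}\cong\spe^!i'_+\bD_{S'}\big({}^c\cH^q(f_!\rho(E))|_{S'}\big). \]
By Theorem \ref{theo: Lazda}(4), the condition on $E^q_\alpha$ therefore says that $\cH^{-q}(\sG)|_{\tube{S_\alpha}}$ is the realisation of $(E^q_\alpha)^\vee$. A suitable partition exists because $\sG\in\bD^b_{\mathrm{cons},F}(\fS)$.

By Theorem \ref{theo: duality} and Lemma \ref{lemma: Kunneth}(2), we have $\bR f_{\alpha,\rig,c}E\cong(\sG_{\tube{S_\alpha}})^\vee$. The truncation filtration of $\sG$ then gives (1). On an open subset contained in $\tube{S_\alpha}$, the cohomology sheaves of $\sG$ are locally free. So there $\cH^q(\sG^\vee)=\cH^{-q}(\sG)^\vee$, which gives (2).
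\end{proof}

\subsection{Isocrystals without Frobenius structure}

Finally, take $S=\mathrm{Spec}(k)$ and $\fS=\mathrm{Spf}(\cV)$, and write $f_+$ for $u_+$. For any overconvergent isocrystal $E$ on $X$, put
\[ \rH^q_{c,\sD}(X,E):=\rH^{-q}(f_+\spe_!E^\vee)^\vee. \]
If $E$ is of Frobenius type, this is $\rH^q(f_!\rho(E))$ by \cite[Theorem 7.1.1]{AL22}. More generally, if $\spe_!E^\vee$ is coherent, then it is $\rH^q(f_+\bD_\fP\spe_!E^\vee)$ by Virrion's duality theorem \cite{Vir04}. The pairing (\ref{eqn: pairing}) gives a comparison map
\[ c_E\colon\rH^*_{c,\rig}(X,E)\to\rH^*_{c,\sD}(X,E). \]
We topologise $\rH^*(f_+\spe_!E^\vee)$ and $\rH^*_{c,\rig}(X,E)$ by means of the complexes $C$ and $C'$ of Theorem \ref{theo: top}.

\begin{theorem}\label{theo: absolute}
Let $X$ be a realisable variety and $E$ any overconvergent isocrystal on $X$.
\begin{enumerate}
\item The map $c_E$ induces a bijection from the separated quotient of $\rH^q_{c,\rig}(X,E)$ to the continuous dual of $\rH^{-q}(f_+\spe_!E^\vee)$.
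\item The map $c_E$ is an isomorphism if and only if $\rH^*(f_+\spe_!E^\vee)$ has at most countable dimension.
\item $\rH^*_{c,\rig}(X,E)$ is finite dimensional if and only if $\rH^*_{c,\sD}(X,E)$ is, and then $c_E$ is an isomorphism. This holds whenever $\spe_!E^\vee$ is a coherent complex of $\sD^\dagger_{\fP\mathbb{Q}}$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem \ref{theo: top} with Lemma \ref{lemma: FA}. For the last sentence, proper direct images preserve coherence \cite[\S4.3]{Ber02}, so $\rH^*(f_+\spe_!E^\vee)$ is finite dimensional.
\end{proof}

\begin{example}\label{exa: Liouville}
The map $c_E$ is not always an isomorphism. Define integers by $n_1=1$ and $n_{j+1}=n_j+p^{n_j^2}$, and let $\alpha\in\Z_p$ be their limit, so that $|n_j-\alpha|=|p|^{n_j^2}$. Let $X=\mathbb{G}_m\subset\mathbb{P}^1$, and let $E$ be the rank one isocrystal with connection $d+\alpha\,dt/t$. It is overconvergent because the binomial coefficients $\binom{\alpha}{m}$ lie in $\Z_p$. With $A=K\langle t,t^{-1}\rangle^\dagger$, we have
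\[ \rH^{-1}(f_+\spe_!E^\vee)=A/(t\partial_t-\alpha)A. \]
Send a bounded sequence $(a_j)$ in $K$ to the class of the entire function $\sum_ja_j(n_j-\alpha)t^{n_j}$. If this function equals $(t\partial_t-\alpha)h$ with $h\in A$, then $a_j$ is the coefficient of $t^{n_j}$ in $h$, so $a_j\to0$. Hence the cohomology group has a subquotient isomorphic to the space of bounded sequences modulo null sequences. This is an infinite dimensional Banach space, so its dimension is uncountable. By Theorem \ref{theo: absolute}(2), $c_E$ is not an isomorphism.
\end{example}

\end{document}
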